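\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\NChow}{NChow}
\DeclareMathOperator{\NNum}{NNum}
\DeclareMathOperator{\tr}{tr}
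\DeclareMathOperator{\rk}{rk}
\newcommand{\dBr}{\mathrm{dBr}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\too}{\longrightarrow}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title{A determinant for secondary $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada proved that the derived Brauer group of a regular integral scheme injects into the secondary Grothendieck ring, and remarked that there seems to be no determinant going the other way. We construct such a determinant over every connected quasi-compact quasi-separated scheme $X$. It is additive, it is a left inverse of the canonical map modulo even shifts (which do not occur on normal integral schemes), and it satisfies the usual formula for the determinant of a twist. It is canonical on the ideal $J$ generated by the differences of Brauer classes, and it identifies $H^2_{\et}(X,\bbG_m)$ with $J/\fm J$, where $\fm$ is the kernel of the Euler characteristic. In particular, a Brauer class which fixes the class of a smooth proper dg category is killed by the Euler characteristic of that category. The main ingredient is a divisibility theorem for the traces of the powers of a twisted bimodule.
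\end{abstract}

\maketitle

\section{Introduction and statement of results}
Throughout, $X$ is a connected quasi-compact quasi-separated scheme and all tensor products are derived. A dg category is {\em proper} if its morphism complexes are perfect and {\em smooth} if its diagonal bimodule is perfect. To\"en's secondary Grothendieck ring $K_0^{(2)}(X)$ has one generator $[\cA]$ for each Morita class of sheaves of smooth proper dg categories on $X$, and one relation $[\cB]=[\cA]+[\cC]$ for each short exact sequence $0\to\cA\to\cB\to\cC\to 0$. The rank of Hochschild homology relative to $X$ defines a ring homomorphism $\chi\colon K_0^{(2)}(X)\to\bbZ$, the {\em Euler characteristic}.

The derived Brauer group $\dBr(X)$, which we write additively, consists of the Morita classes of sheaves of dg Azumaya algebras. These are smooth and proper, so there is a canonical map, which takes sums to products:
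\begin{equation}\label{eq:can}
\dBr(X)\too K_0^{(2)}(X)\,,\qquad b\mapsto \cl{b}\,.
\end{equation}
By \cite[Thm.~0.1]{Toen}, there is a short exact sequence
\begin{equation}\label{eq:Toen}
0\too H^2_{\et}(X,\bbG_m)\too \dBr(X)\too H^1_{\et}(X,\bbZ)\too 0\,.
\end{equation}
The group on the right is torsion-free, and it is zero if $X$ is normal and integral. Twisting $\perf(X)$ by a $\bbZ$-torsor, with $1\in\bbZ$ acting as the double shift $[2]$, gives a homomorphism $s\colon H^1_{\et}(X,\bbZ)\to\dBr(X)$ which lifts multiplication by $2$. We call the elements of its image {\em even shifts} and write $\overline{\dBr}(X)$ for its cokernel. This cokernel contains $H^2_{\et}(X,\bbG_m)$.

The map \eqref{eq:can} is the higher analogue of $\mathrm{Pic}(X)\to K_0(X)$. The latter map is injective because it is split by the determinant, which is additive and satisfies $\det(L\otimes V)=L^{\otimes \rk V}\otimes\det(V)$. Tabuada \cite[Thm.~1.3]{II} proved that \eqref{eq:can} is injective for regular integral $X$, and pointed to the apparent absence of a determinant as the source of the difficulty. In the first part below we provide a determinant. In the second part we state the divisibility theorem on which its construction rests.

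\subsection*{First part}
Here is our main result.
\begin{theorem}\label{thm:det}
For every connected quasi-compact quasi-separated scheme $X$, there exists a homomorphism of additive groups
$$\det\colon K_0^{(2)}(X)\too\overline{\dBr}(X)$$
with the following properties:
\begin{itemize}
\item[(i)] For every $b\in\dBr(X)$, the element $\det\cl{b}$ is the class of $b$.
\item[(ii)] For every $\alpha\in H^2_{\et}(X,\bbG_m)$ and every $\xi\in K_0^{(2)}(X)$, we have
$$\det(\cl{\alpha}\cdot\xi)=\chi(\xi)\,\alpha+\det(\xi)\,.$$
\end{itemize}
\end{theorem}
No assumption is made on the singularities of $X$, on its residue characteristics, or on the order of $\alpha$. Item (i) has the following immediate consequence.
\begin{corollary}\label{cor:split}
Two classes with the same image under \eqref{eq:can} differ by an even shift. If $H^1_{\et}(X,\bbZ)=0$, for instance if $X$ is normal and integral, then \eqref{eq:can} has an additive left inverse.
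\end{corollary}

Item (ii) locates the Brauer group inside $K_0^{(2)}(X)$. Let $\fm$ be the kernel of $\chi$, and let $J\subseteq\fm$ be the ideal generated by the elements $\cl{\alpha}-1$ with $\alpha\in H^2_{\et}(X,\bbG_m)$.
\begin{corollary}\label{cor:J}
The assignment $\alpha\mapsto\cl{\alpha}-1$ is a group isomorphism
$$H^2_{\et}(X,\bbG_m)\stackrel{\sim}{\too}J/\fm J\,,$$
whose inverse is induced by $\det$. The restriction of $\det$ to $J$ is uniquely determined by item {\rm (ii)}, and it commutes with arbitrary pull-backs.
\end{corollary}
\begin{proof}
The assignment is additive because $(\cl{\alpha}-1)(\cl{\beta}-1)\in\fm J$, and it is onto because $\xi\equiv\chi(\xi)$ modulo $\fm$. The group $J$ is generated by the elements $(\cl{\alpha}-1)\xi$, and $\fm J$ by those with $\chi(\xi)=0$. Item (ii) says that $\det((\cl{\alpha}-1)\xi)=\chi(\xi)\alpha$. All the claims follow.
\end{proof}
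The next consequence of item (ii) concerns linear relations between Brauer classes, with arbitrary smooth proper dg categories as coefficients. Injectivity on $H^2_{\et}(X,\bbG_m)$ is the case $n=1$, $\xi_1=1$.
\begin{corollary}\label{cor:linear}
Let $\alpha_i,\beta_i\in H^2_{\et}(X,\bbG_m)$ and $\xi_i\in K_0^{(2)}(X)$. Then
$$\sum_{i=1}^n\cl{\alpha_i}\,\xi_i=\sum_{i=1}^n\cl{\beta_i}\,\xi_i\quad\Longrightarrow\quad\sum_{i=1}^n\chi(\xi_i)\,\alpha_i=\sum_{i=1}^n\chi(\xi_i)\,\beta_i\,.$$
In particular, if $\cl{\alpha}\,\xi=\xi$, then $\chi(\xi)\,\alpha=0$.
\end{corollary}
\begin{example}[Optimality]\label{ex:sharp}
A class $\alpha$ of finite order $\nu$ fixes $\sum_{i=0}^{\nu-1}\cl{i\alpha}$, which has Euler characteristic $\nu$. Hence the Euler characteristics of the elements fixed by $\alpha$ are exactly the multiples of $\nu$. In particular, it is the period of $\alpha$ that matters here, and not its index.
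\end{example}
\begin{example}[Twisted varieties]
Let $Y$ be a smooth proper variety over a field $k$, let $\beta\in\Br(Y)$, and let $\alpha\in\Br(k)$. The rational motive of $\perf(Y,\beta)$ does not depend on $\beta$ by \cite[Thm.~2.1]{TV1}, so its Euler characteristic is $\chi_{\mathrm{top}}(Y)$. Therefore, if $\perf(Y,\beta)$ and $\perf(Y,\beta+\alpha)$ are equivalent as $k$-linear dg categories, or merely have the same class in $K_0^{(2)}(k)$, then $\chi_{\mathrm{top}}(Y)\,\alpha=0$. For a $K3$ surface, this reads $24\alpha=0$.
\end{example}

\begin{remark}[Previous results]
The closest earlier results are the following.
\begin{itemize}
\item[(a)] Building on \cite{ANT}, Tabuada \cite[Thms.~1.3 and 1.12]{II} proved that \eqref{eq:can} is injective for regular integral schemes, and that it separates classes whose difference has infinite order on certain normal schemes with one singular point. Corollary~\ref{cor:split} contains both statements.
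\item[(b)] Over a field, Tabuada and Van den Bergh \cite[\S2]{TV2} determined when two direct sums of motives of central simple algebras are isomorphic. Their criterion yields a determinant for such direct sums.
\item[(c)] Ramzi \cite[\S2]{Ramzi} used twisted determinant lines to prove that $H^2_{\et}(X,\bbG_m)$ injects into the Picard group of localizing motives, and asked when \eqref{eq:can} is injective.
\end{itemize}
Theorem~\ref{thm:det} goes beyond injectivity: its determinant is defined on every smooth proper dg category, and it controls the action of the Brauer group on the whole of $K_0^{(2)}(X)$. We take from \cite{ANT,II} the idea of cancelling summands in categories of numerical motives, one prime at a time, and from \cite{TV2} the idea of viewing the endomorphism rings as $\bbZ$-orders.
\end{remark}

\begin{remark}[Scope]
Outside the subgroup generated by $J$ and the classes $\cl{b}$, our determinant depends on choices. We do not know whether these choices can be made naturally in $X$, nor whether they can be made so that $\det(\xi\eta)=\chi(\xi)\det(\eta)+\chi(\eta)\det(\xi)$ for all $\xi$ and $\eta$. We make no claim about the images of the even shifts in $K_0^{(2)}(X)$, which our method cannot see; consult Remark~\ref{rk:shifts}.
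\end{remark}

\subsection*{Second part}
Let $A$ be a sheaf of smooth proper dg algebras on $X$, let $\alpha\in H^2_{\et}(X,\bbG_m)$, and let $F$ be an $\alpha$-twisted perfect $A$-bimodule. The Hochschild homology $HH(A;F)$, taken relative to $X$, is an $\alpha$-twisted perfect complex. We write $\tr(F)\in\bbZ$ for its rank. The $n$-fold product $F^n:=F\otimes_A\cdots\otimes_AF$ is twisted by $n\alpha$, so the determinant line of $HH(A;F^n)$ shows that $n\tr(F^n)\,\alpha=0$. Our second result removes the factor $n$.
\begin{theorem}\label{thm:trace}
We have $\tr(F^n)\,\alpha=0$ for every integer $n\geq1$.
\end{theorem}
We will apply this with $n\alpha=0$, in which case the determinant line of $HH(A;F^n)$ gives no information. The proof is a categorical form of the count of necklaces behind the Gauss congruences for the traces of an integer matrix.

\section{Background on noncommutative motives}
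By \cite[Thm.~0.2]{Toen}, every sheaf of smooth proper dg categories on $X$ is Morita equivalent to a sheaf of dg algebras. Let $\NChow(X)$ be the category whose objects are the sheaves of smooth proper dg algebras, with
$$\Hom(A,B):=K_0(\perf(A^\op\otimes B))$$
and with composition given by the tensor product of bimodules. It is additive and rigid symmetric monoidal. The categorical trace of $[F]$ is $[HH(A;F)]\in K_0(X)$, and its rank is $\tr(F)$.

A short exact sequence $\cA\xrightarrow{i}\cB\xrightarrow{q}\cC$ splits in $\NChow(X)$; compare with \cite[Thm.~4.4]{ANT}. Indeed, by smoothness and properness, $i$ and $q$ have right adjoints $i^!$ and $q^!$ given by perfect bimodules. We have $i^!i\simeq\mathrm{id}$ and $qq^!\simeq\mathrm{id}$, and there is an exact triangle $ii^!\to\mathrm{id}\to q^!q$.

The morphisms $f$ such that $\tr(gf)=0$ for all $g$ form a $\otimes$-ideal. We write $\NNum(X)$ for the quotient category. By the above, there is a ring homomorphism to the Grothendieck ring of this additive category:
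\begin{equation}\label{eq:tonum}
K_0^{(2)}(X)\too K_0(\NNum(X))\,.
\end{equation}
For $R=\bbQ,\bbQ_p,\bbZ_p$, let $\NNum(X)_R$ be the category obtained by tensoring the morphism groups with $R$ and splitting idempotents. For an object $T$ of it, put $\chi(T):=\tr(\mathrm{id}_T)$. The following lemma is proved by Jannsen's argument \cite{Jannsen}; see \cite{TV2,positive} for the case of a field.

\begin{lemma}\label{lem:finite}
The morphism groups of $\NNum(X)$ are free of finite rank. The categories $\NNum(X)_\bbQ$ and $\NNum(X)_{\bbQ_p}$ are semi-simple, and $\chi$ takes integer values on their objects. Every object of $\NNum(X)_{\bbZ_p}$ is a finite direct sum of indecomposable objects, which are unique up to isomorphism and order.
\end{lemma}
\begin{proof}
Choose a geometric point $\mathrm{Spec}(k)\to X$. There is an additive $\otimes$-functor from $\NChow(k)$ to finite dimensional super vector spaces over a field $K$ of characteristic zero. If $\mathrm{char}(k)=0$, take Hochschild homology. Otherwise, take topological periodic cyclic homology with the characteristic inverted; see \cite[Thm.~2.3]{positive}, which relies on \cite{BM}. Let $\omega$ be the resulting functor on $\NChow(X)$. The supertrace of $\omega(f)$ is $\tr(f)$. After enlarging $K$, we may assume that it contains $\bbQ_p$.

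Let $\Lambda:=\End_{\NNum(X)}(A)$, and let $\Omega\subseteq\End_K(\omega(A))$ be the finite dimensional $K$-algebra spanned by the $\omega(f)$. Suppose that $\sum_ic_i\,\omega(f_i)=0$, with the $c_i\in K$ linearly independent over $\bbQ$. Then $\sum_ic_i\tr(gf_i)=0$ for all $g$, so each $f_i$ vanishes in $\Lambda$. Hence $\Lambda\otimes K$ is a quotient of $\Omega$, and $\Lambda$ has finite rank. Since the trace form on $\Lambda$ is integral and non-degenerate, $\Lambda$ is free and finitely generated. The same then holds for $\Hom(A,B)\subseteq\End(A\oplus B)$.

The radical of $\Lambda\otimes K$ is the image of the radical of $\Omega$, on which the supertrace vanishes. It therefore lies in the kernel of the trace form, which is zero. Thus $\Lambda\otimes K$ is semi-simple, and so are $\Lambda\otimes\bbQ$ and $\Lambda\otimes\bbQ_p$. Every idempotent of $\Lambda\otimes K$ lifts to an idempotent of $\Omega$, so its trace is an integer. The last claim is the Krull--Schmidt theorem, which applies because finite $\bbZ_p$-algebras are semi-perfect.
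\end{proof}

For $b\in\dBr(X)$, let $L_b\in\NNum(X)$ be the motive of a dg Azumaya algebra of class $b$. A perfect module over this algebra is called a {\em $b$-twisted perfect complex}. \'Etale locally it is an ordinary perfect complex, well defined up to shifts and line bundles, so it has a rank up to sign. There is no sign ambiguity when $b$ is represented by a $\bbG_m$-gerbe or by an even shift.

\begin{lemma}\label{lem:rank}
\begin{itemize}
\item[(i)] If $\alpha\in H^2_{\et}(X,\bbG_m)$ and there is an $\alpha$-twisted perfect complex of rank $r$, then $r\alpha=0$.
\item[(ii)] If there is a $b$-twisted perfect complex of non-zero rank, then the image of $b$ in $H^1_{\et}(X,\bbZ)$ is divisible by $2$.
\item[(iii)] If $b$ is an even shift, then there is a $b$-twisted perfect complex of rank $1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The determinant of the complex is an $r\alpha$-twisted line bundle.

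(ii) The signs of the local ranks give a section of the double cover of $X$ classified by the image of $b$ in $H^1_{\et}(X,\bbZ/2)$. So this image is zero.

(iii) Write $b=s(a)$, and let $\widetilde X\to X$ be the $\bbZ$-torsor of class $a$, with deck transformation $\tau$. Every $\bbZ$-torsor over a field is trivial, so this is a Nisnevich covering. Non-connective $K$-theory of $b$-twisted perfect complexes is a Nisnevich sheaf by \cite[Prop.~A.15]{CMNN}. Descent along $\widetilde X\to X$ gives a fiber sequence
$$K(X,b)\too K(\widetilde X)\xrightarrow{\ 1-\tau^\ast\circ[2]\ }K(\widetilde X)\,,$$
where $K(\widetilde X)$ is the limit over the quasi-compact open subschemes. The second map kills $[\cO_{\widetilde X}]$, which therefore lifts to $K_0(X,b)$. Any complex representing the lift has rank $1$.
\end{proof}

The object $L_b$ is invertible, with $\End(L_b)=\bbZ$ and $\chi(L_b)=1$. Morphisms ${\bf 1}\to L_b$ and $L_b\to{\bf 1}$ are given by twisted perfect complexes, and their composition is, up to sign, the product of the two ranks. Hence Lemma~\ref{lem:rank} yields the following.
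\begin{corollary}\label{cor:L}
If $L_b\simeq L_{b'}$ in $\NNum(X)_\bbQ$ or in $\NNum(X)_{\bbQ_p}$, then $b$ and $b'$ have the same image in $H^1_{\et}(X,\bbZ)/2$. If moreover $b-b'\in H^2_{\et}(X,\bbG_m)$, then $b-b'$ is torsion. If $b$ is an even shift, then $L_b\simeq{\bf 1}$ in $\NNum(X)$.
\end{corollary}

\begin{remark}[Even shifts]\label{rk:shifts}
Here is an explicit instance of Lemma~\ref{lem:rank}(iii). Let $X$ be the spectrum of the local ring at the node of an irreducible nodal curve over an algebraically closed field, and let $x,y$ be the closed points of its normalization. The rank one complex $E:=\cO\oplus k(x)[1]\oplus k(y)[-2]$ on the normalization has derived fibers $E_x\simeq E_y[2]$. So it descends to a complex on $X$ twisted by a non-zero even shift. As $K_0(X)=\bbZ$, the motive of this even shift is trivial already in $\NChow(X)$. Even shifts must therefore be excluded from \cite[Thm.~B.15]{TV2} and from the statements deduced from it in \cite[\S4]{II} and \cite{Ramzi}. We use none of these statements.
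\end{remark}

\section{Proof of Theorem \ref{thm:det}}
In this section we assume Theorem~\ref{thm:trace}, which is proved independently in \S\ref{sec:trace}. Put $H:=H^2_{\et}(X,\bbG_m)$. For a motive $T$ and $\alpha\in H$, put $T(\alpha):=L_\alpha\otimes T$. For a prime $p$, let $H_p$ be the quotient of $H$ by the subgroup of elements of finite order prime to $p$. The torsion subgroup of $H_p$ identifies with the $p$-primary subgroup $H\{p\}\subseteq H$, and $H_p/H\{p\}=H/H_{\mathrm{tor}}$.

The group $H$ permutes the indecomposable $p$-adic motives. We will define the determinant orbit by orbit, so we begin with the stabilizers.

\subsection*{Step I: stabilizers}
\begin{proposition}\label{prop:stab}
Let $\alpha\in H$.
\begin{itemize}
\item[(i)] If $T(\alpha)\simeq T$ for a non-zero object $T$ of $\NNum(X)_{\bbQ_p}$, then $\alpha$ is torsion.
\item[(ii)] If $T(\alpha)\simeq T$ for an object $T$ of $\NNum(X)_{\bbZ_p}$, then $\chi(T)\,\alpha=0$ in $H_p$.
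\end{itemize}
\end{proposition}
\begin{proof}
(i) For every integer $n$, the simple object $L_{n\alpha}$ has a non-zero morphism to $T\otimes T^\vee$. Since $T\otimes T^\vee$ has finite length, two of these simple objects are isomorphic. Now apply Corollary~\ref{cor:L}.

(ii) We may assume that $T\neq0$. By (i), $\alpha$ has finite order $\nu$. Let $p^r$ be the largest power of $p$ dividing $\nu$. Write $T=(A,e)$, where $e$ is an idempotent of $\Lambda_p:=\End_{\NNum(X)}(A)\otimes\bbZ_p$, and choose an isomorphism $f\colon T\to T(\alpha)$. A trivialization of the gerbe $\nu\alpha$ gives an isomorphism $L_{\nu\alpha}\simeq{\bf 1}$. The twists of $f$ then compose to an automorphism
$$f^\nu\colon T\too T(\alpha)\too\cdots\too T(\nu\alpha)\simeq T\,.$$
The ring $e\Lambda_pe/p^r$ is finite, so $f^{\nu m}\equiv e$ modulo $p^r$ for some $m\geq1$.

We regard $f$ as an element of $\Hom_{\NNum(X)}(A,A(\alpha))\otimes\bbZ_p$. It is congruent modulo $p^r$ to the class of an $\alpha$-twisted perfect $A$-bimodule $F$. Consequently,
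$$\chi(T)=\tr(e)\equiv\tr(f^{\nu m})\equiv\tr(F^{\nu m})\pmod{p^r}\,.$$
By Theorem~\ref{thm:trace}, the last integer is divisible by $\nu$. Hence $p^r$ divides $\chi(T)$, and the order of $\chi(T)\,\alpha$ is prime to $p$.
\end{proof}

\subsection*{Step II: the determinant modulo torsion}
Choose a set $\cS$ of representatives for the $H$-orbits of isomorphism classes of simple objects of $\NNum(X)_\bbQ$. Fix a prime $p$. A simple object $T$ of $\NNum(X)_{\bbQ_p}$ is a summand of the scalar extension of a unique simple object of $\NNum(X)_\bbQ$. Write the latter as $S(\beta)$, with $S\in\cS$ and $\beta\in H$. By Proposition~\ref{prop:stab}(i), $\beta$ is unique modulo torsion. Since $\chi(T)$ is an integer, we can put $\delta_p(T):=\chi(T)\,\beta$. This defines a homomorphism
$$\delta_p\colon K_0(\NNum(X)_{\bbQ_p})\too H/H_{\mathrm{tor}}\,.$$
For all objects $T$, all $\alpha\in H$ and all $S\in\cS$, it satisfies
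\begin{equation}\label{eq:delta}
\delta_p(T(\alpha))=\chi(T)\,\alpha+\delta_p(T)\qquad\text{and}\qquad\delta_p(S)=0\,.
\end{equation}

\subsection*{Step III: the $p$-adic determinants}
For each $S\in\cS$, fix a presentation $S=(A_S,e_S)$, where $e_S$ is an idempotent of $\End_{\NNum(X)}(A_S)\otimes\bbQ$. Call a prime $p$ {\em good for $S$} if $e_S$ is $p$-integral and $p>\dim_\bbQ\End(S)$. For a given $S$, almost all primes are good. If $p$ is good, then $S_p:=(A_S,e_S)$ is an object of $\NNum(X)_{\bbZ_p}$.

\begin{lemma}\label{lem:dp}
For every prime $p$, there exists a homomorphism
$$d_p\colon K_0(\NNum(X)_{\bbZ_p})\too H_p$$
with the following properties:
\begin{itemize}
\item[(a)] $d_p(T(\alpha))=\chi(T)\,\alpha+d_p(T)$ for all $T$ and all $\alpha\in H$.
\item[(b)] $d_p(T)\equiv\delta_p(T\otimes\bbQ_p)$ modulo torsion for all $T$.
\item[(c)] $d_p(S_p)=0$ whenever $p$ is good for $S\in\cS$.
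\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:finite}, the source is the free abelian group on the isomorphism classes of indecomposable objects. In each $H$-orbit of such classes, choose one object $T$ and a lift $d_p(T)\in H_p$ of $\delta_p(T\otimes\bbQ_p)$. Define $d_p$ on the rest of the orbit by formula (a). This is unambiguous by Proposition~\ref{prop:stab}(ii). The resulting homomorphism satisfies (a), and it satisfies (b) by \eqref{eq:delta}.

We now adjust it. Suppose that $p$ is good for $S$, and write $S_p=T_1\oplus\cdots\oplus T_m$ with the $T_i$ indecomposable. We have $1\leq m\leq\dim_\bbQ\End(S)<p$. By (b) and \eqref{eq:delta}, the element $d_p(S_p)$ lies in $H\{p\}$, so it equals $m\epsilon$ for some $\epsilon\in H\{p\}$. Subtract $\epsilon$ from the value of $d_p$ on each indecomposable object in the union of the $H$-orbits of $T_1,\ldots,T_m$. This preserves (a) and (b), and makes $d_p(S_p)$ zero. The objects in this union are rationally summands of twists of $S$. Hence the unions attached to distinct elements of $\cS$ are disjoint, and all the adjustments can be made at once.
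\end{proof}

\subsection*{Step IV: gluing over the primes}
Let $A\in\NNum(X)$. Choose an isomorphism $A\simeq\bigoplus_iS_i(\beta_i)$ in $\NNum(X)_\bbQ$, with $S_i\in\cS$, and put $\beta:=\sum_i\chi(S_i)\beta_i\in H$. By (b) and \eqref{eq:delta}, the element $\epsilon_p:=d_p(A)-\beta$ of $H_p$ lies in $H\{p\}$.

For almost all $p$, the prime $p$ is good for all the $S_i$, and the chosen isomorphism and its inverse are $p$-integral. For such $p$ we have $A\simeq\bigoplus_i(S_i)_p(\beta_i)$ in $\NNum(X)_{\bbZ_p}$, so $\epsilon_p=0$ by (a) and (c). We can therefore define
$$d(A):=\beta+\sum_p\epsilon_p\in H\,.$$
Its image in $H_p$ is $d_p(A)$ for every $p$. This property characterizes $d(A)$, because $H\to\prod_pH_p$ is injective. It follows that $d(A)$ depends only on the isomorphism class of $A$, that $d$ is additive, and that $d$ satisfies formula (a). Composing with \eqref{eq:tonum}, we obtain a homomorphism $d\colon K_0^{(2)}(X)\to H$ such that
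\begin{equation}\label{eq:d}
d(\cl{\alpha}\,\xi)=\chi(\xi)\,\alpha+d(\xi)\qquad\text{for all }\alpha\in H\text{ and }\xi\in K_0^{(2)}(X)\,.
\end{equation}

\subsection*{Step V: normalization}
For $c\in H^1_{\et}(X,\bbZ)/2$, choose a lift $b\in\dBr(X)$ and put
$$\theta(c):=b-d\cl{b}\in\overline{\dBr}(X)\,.$$
Any other lift has the form $b'=b+\alpha+s(a)$ with $\alpha\in H$. By Corollary~\ref{cor:L} we have $L_{b'}\simeq L_b(\alpha)$ in $\NNum(X)$, so $d\cl{b'}=\alpha+d\cl{b}$ by \eqref{eq:d}. Thus $\theta(c)$ does not depend on the lift.

For $\xi\in K_0^{(2)}(X)$, write the image of $\xi$ in $K_0(\NNum(X)_\bbQ)$ in the basis of simple objects. Let $m_c(\xi)\in\bbZ$ be the sum of the coefficients of those simple objects which are isomorphic to $L_b$ for some lift $b$ of $c$. By Corollary~\ref{cor:L}, each simple object contributes to at most one $c$. Hence $m_c(\xi)=0$ for almost all $c$. Moreover, $m_c\cl{b}$ equals $1$ if $b$ lifts $c$, and equals $0$ otherwise. Finally, $m_c(\cl{\alpha}\,\xi)=m_c(\xi)$ for $\alpha\in H$. Consequently, the homomorphism
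$$\det(\xi):=d(\xi)+\sum_cm_c(\xi)\,\theta(c)$$
satisfies items (i) and (ii) of Theorem~\ref{thm:det}. \qed

\section{Proof of Theorem \ref{thm:trace}}\label{sec:trace}
We deduce the theorem from the existence of a ``complex of necklaces''. We then construct this complex and compute its rank.

\subsection*{Step I: reduction}
\begin{proposition}\label{prop:necklace}
Let $G$ be a cyclic group of prime power order $n=p^j$. For every $\alpha$-twisted perfect $A$-bimodule $F$, there is an $n\alpha$-twisted perfect complex $P$ on $X$ such that
\begin{equation}\label{eq:necklace}
n\cdot\rk(P)=\sum_{g\in G}\tr\big(F^{\,n/\mathrm{ord}(g)}\big)\,.
\end{equation}
\end{proposition}
When $A=\cO_X$ and $F$ is a free module, one can take $P=(F^{\otimes n})^G$, and \eqref{eq:necklace} is the classical count of necklaces.

Let us grant the proposition. By Lemma~\ref{lem:rank}(i), the integer \eqref{eq:necklace} kills $\alpha$. The term indexed by $g=1$ is $\tr(F^{p^j})$, and the other terms are of the form $\tr(F^{p^i})$ with $i<j$. By induction on $j\geq0$, Theorem~\ref{thm:trace} holds when $n$ is a power of $p$.

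Now let $n>1$ be arbitrary. For each prime $p$ dividing $n$, write $n=p^jm_p$ with $m_p$ prime to $p$. The prime power case, applied to the $m_p\alpha$-twisted bimodule $F^{m_p}$, gives $m_p\tr(F^n)\,\alpha=0$. The integers $m_p$ have greatest common divisor $1$, so $\tr(F^n)\,\alpha=0$. It remains to prove Proposition~\ref{prop:necklace}.

\subsection*{Step II: construction over a ring}
The group $G$ acts on $HH(A;F^n)$ by rotation. If $p$ is not invertible on $X$, the homotopy fixed points need not be perfect, so we use genuine fixed points instead. The construction is a variant of the twisted Hochschild homology of \cite{norm}.

Let $\Sp^G$ be the $\infty$-category of genuine $G$-spectra and $N\colon\Sp\to\Sp^G$ the Hill--Hopkins--Ravenel norm. We use the following standard facts; see \cite{HHR} and \cite[\S9]{BH}.
\begin{itemize}
\item[(N1)] The functor $N$ is symmetric monoidal, and it preserves sifted colimits and connective objects.
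\item[(N2)] The spectrum with $G$-action underlying $N(V)$ is $V^{\otimes G}$. The restriction of $N(V)$ to a subgroup $G'$ is the tensor product, over the $G'$-orbits in $G$, of the norms of $V$ for the group $G'$.
\item[(N3)] The geometric fixed point functor $\Phi^G\colon\Sp^G\to\Sp$ is symmetric monoidal and preserves colimits. There is a monoidal equivalence $\Phi^GN\simeq\mathrm{id}$.
\item[(N4)] The norm is functorial in the $G$-set $G$. Hence translation by a fixed generator of $G$ defines a monoidal automorphism $\sigma$ of $N$.
\end{itemize}

Let $R$ be a commutative ring with trivial $G$-action, and let $\underline R$ be the connective cover of the associated Borel-complete $G$-spectrum. This is the Eilenberg--MacLane spectrum of the constant Mackey functor with value $R$. The multiplication $R^{\otimes G}\to R$ is a $\sigma$-invariant map of $E_\infty$-rings with $G$-action. By adjunction and connectivity, it determines a $\sigma$-invariant map $N(R)\to\underline R$ of commutative algebras in $\Sp^G$, naturally in $R$. Let $\cM_R$ be the $\infty$-category of $\underline R$-modules in $\Sp^G$, and put
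$$N_R\colon\cD(R)\too\cM_R\,,\qquad V\mapsto N(V)\otimes_{N(R)}\underline R\,.$$
This functor is symmetric monoidal, preserves sifted colimits, and inherits the automorphism $\sigma$. In particular, it preserves algebras, bimodules and relative tensor products.

The category $\cM_R$ is compactly generated by the objects $\underline R[Z]:=\underline R\otimes Z_+$, with $Z$ a finite $G$-set. The mapping spectrum from $\underline R[Z]$ to $\underline R[Z']$ is the discrete module $\Hom_{R[G]}(R[Z],R[Z'])$. In particular, the fixed points $\underline R[Z]^G$ form a free $R$-module of rank $|Z/G|$. Hence $(-)^G\colon\cM_R\to\cD(R)$ takes compact objects to perfect complexes. For a ring homomorphism $R\to R'$, we have $\underline{R'}\simeq\underline R\otimes_RR'$, and there are canonical equivalences
\begin{equation}\label{eq:basechange}
N_{R'}(V\otimes_RR')\simeq N_R(V)\otimes_RR'\qquad\text{and}\qquad(M\otimes_RR')^G\simeq M^G\otimes_RR'\,.
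\end{equation}
The first comes from (N1). The second holds because $(-)^G$ preserves colimits.

Let $A$ be a smooth proper dg $R$-algebra and $F$ a perfect $A$-bimodule. We define
$$T_G(F):=HH\big(N_RA;\,(N_RF)_\sigma\big)\in\cM_R\,.$$
Here Hochschild homology is formed in $\cM_R$, and the subscript means that the right action is twisted by the algebra automorphism $\sigma$ of $N_RA$.

\begin{lemma}\label{lem:compact}
The object $T_G(F)$ is compact. Hence $T_G(F)^G$ is a perfect complex of $R$-modules.
\end{lemma}
\begin{proof}
Put $B:=A^\op\otimes A$. As $F$ is a perfect $B$-module, it has a dual $F^\vee$, with duality data $R\to F\otimes_BF^\vee$ and $F^\vee\otimes_RF\to B$. The functor $N_R$ preserves these data. Since the unit of $\cM_R$ is compact, it follows that $N_RF$ is a compact $N_RB$-module. The same holds for $(N_RF)_\sigma$, which therefore lies in the thick subcategory generated by the modules $N_RB\otimes Z_+$. Applying $-\otimes_{N_RB}N_RA$, we find that $T_G(F)$ lies in the thick subcategory generated by the objects $N_RA\otimes Z_+$. These are dualizable because $A$ is proper, and hence they are compact.
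\end{proof}

\begin{lemma}\label{lem:res}
If $G'\subseteq G$ has index $m$, then the restriction of $T_G(F)$ to $G'$ is $T_{G'}(F^m)$.
\end{lemma}
\begin{proof}
Let $A'$ and $F'$ be the $R$-linear norms of $A$ and $F$ for the group $G'$. Let $\sigma'$ be the automorphism attached to the $m$-th power of the chosen generator of $G$. By (N2), the restrictions of $N_RA$ and $N_RF$ are $(A')^{\otimes m}$ and $(F')^{\otimes m}$. The automorphism $\sigma$ permutes the $m$ factors cyclically and applies $\sigma'$ to the factor which wraps around. Thus the restriction of $T_G(F)$ is the cyclic tensor product
$$HH\big(A';\,(F'\otimes_{A'}\cdots\otimes_{A'}F')_{\sigma'}\big)\,,$$
with $m$ copies of $F'$. This is $T_{G'}(F^m)$, since norms preserve relative tensor products.
\end{proof}

\subsection*{Step III: construction over $X$}
Return to the setting of Proposition~\ref{prop:necklace}, and let $\cX\to X$ be a $\bbG_m$-gerbe of class $\alpha$. The twisted bimodule $F$ is a compatible family of perfect bimodules $F_x$, indexed by the points $x\colon\mathrm{Spec}(R)\to\cX$, on which the inertia group $\bbG_m$ acts with weight one. The constructions of Step II are functorial in $(R,A,F)$, and they commute with base change by \eqref{eq:basechange}. By Lemma~\ref{lem:compact}, the complexes
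$$P_x:=T_G(F_x)^G$$
therefore define a perfect complex $P$ on $\cX$.

A perfect complex on $\cX$ is the direct sum of its weight components; see \cite{BS}. Let $x$ be a point with values in an algebraically closed field $k$. An element $u\in k^\times$ of the inertia group acts on $F_x=k\otimes_kF_x$ as $u\otimes\mathrm{id}$. It hence acts on $T_G(F_x)$ by the scalar $N_k(u)\in\End(\underline k)=k$, and this scalar is $u^n$ by (N2). So the components of $P$ of weight different from $n$ have trivial geometric fibers, and they vanish. In other words, $P$ is an $n\alpha$-twisted perfect complex on $X$.

\subsection*{Step IV: the rank}
The rank of $P$ can be computed at a geometric point. We may thus assume that $X=\mathrm{Spec}(k)$, with $k$ algebraically closed, and that $F$ is untwisted. For every compact $M\in\cM_k$ and every $g\in G$, we will define a number $c_g(M)$ in a domain of characteristic zero. It will depend only on the restriction of $M$ to the subgroup generated by $g$, and it will have the following properties:
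\begin{itemize}
\item[(C1)] $n\cdot\rk(M^G)=\sum_{g\in G}c_g(M)$.
\item[(C2)] If $g$ generates $G$, then $c_g(T_G(F))=\tr(F)$.
\end{itemize}
Property (C2), applied to the subgroup generated by $g$, together with Lemma~\ref{lem:res}, gives $c_g(T_G(F))=\tr(F^{\,n/\mathrm{ord}(g)})$ for all $g\in G$. Formula \eqref{eq:necklace} then follows from (C1). We distinguish two cases.

\medskip\noindent{\em Case 1: $\mathrm{char}(k)=p$.}
The argument in this case is close in spirit to Kaledin's noncommutative Cartier isomorphism \cite{Kaledin}. The ring spectrum $\Phi^G\underline k$ is connective. Its $\pi_0$ is the quotient of $k$ by the transfers from proper subgroups. These transfers are multiples of $p$, so this quotient is $k$. We obtain a colimit preserving symmetric monoidal functor
$$\Psi_G\colon\cM_k\too\cD(k)\,,\qquad M\mapsto\Phi^GM\otimes_{\Phi^G\underline k}k\,,$$
which sends $\underline k[Z]$ to $k[Z^G]$. Put $c_g(M):=\rk\Psi_{G'}(M|_{G'})$, where $G'$ is the subgroup generated by $g$.

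By the description of its generators, $\cM_k$ is the derived category of the finite dimensional algebra $\End_{k[G]}(\bigoplus_{G'\subseteq G}k[G/G'])$. The $k[G]$-modules $k[G/G']$ are indecomposable, because $G$ is a $p$-group and $\mathrm{char}(k)=p$. Hence the objects $\underline k[G/G']$ correspond to the indecomposable projective modules over this algebra, and their classes generate the Grothendieck group of compact objects. It thus suffices to check (C1) for $M=\underline k[Z]$. There it is Burnside's formula $n\,|Z/G|=\sum_g|Z^g|$.

By (N3), the symmetric monoidal functor $\Psi_GN_k$ is the extension of scalars $\phi^\ast$ along the ring homomorphism
$$\phi\colon k\simeq\Phi^GN(k)\too\Phi^G\underline k\too k\,.$$
The space of colimit preserving symmetric monoidal functors $\cD(k)\to\cD(k)$ is the discrete set of ring endomorphisms of $k$. So the monoidal automorphism of $\phi^\ast$ induced by $\sigma$ is homotopic to the identity. It follows that
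$$\Psi_GT_G(F)\simeq HH(\phi^\ast A;\phi^\ast F)\simeq\phi^\ast HH(A;F)\,,$$
which has rank $\tr(F)$. This proves (C2).

\medskip\noindent{\em Case 2: $\mathrm{char}(k)\neq p$.}
Let $W$ be $k$ if $\mathrm{char}(k)=0$, and the ring of Witt vectors of $k$ otherwise. Let $c_g(M)\in W$ be the value at $g$ of the virtual (Brauer) character of the complex of representations underlying $M$. Since $n$ is invertible in $k$, the complex $M^G$ agrees with the $G$-invariants of the underlying complex, as one checks on the generators $\underline k[Z]$. Hence (C1) is the usual formula for the dimension of the invariants.

We now prove (C2). Let $g$ be a generator of $G$. Consider the symmetric monoidal $\infty$-category of small idempotent complete stable $k$-linear categories with a $G$-action. The endomorphisms of its unit are the perfect complexes of representations of $G$. The object $\cC:=\perf(A^{\otimes G})$ is dualizable, and $F^{\otimes G}$ defines an endomorphism of it. As $G$ is abelian, each element of $G$ also defines an automorphism of $\cC$, and $\sigma$ is the automorphism defined by a power of $g$. The categorical traces of $\sigma\circ F^{\otimes G}$ and of $F^{\otimes G}$ are, respectively, the complex of representations underlying $T_G(F)$ and the complex $HH(A;F)^{\otimes G}$. We claim that
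\begin{equation}\label{eq:untwist}
c_g(T_G(F))=c_g\big(HH(A;F)^{\otimes G}\big)\,.
\end{equation}
This implies (C2). Indeed, for a finite dimensional graded vector space $V$, the virtual character of a cyclic permutation of all the factors of $V^{\otimes n}$ is $\rk(V)$.

Suppose first that $\mathrm{char}(k)>0$. For a category $\cB$ with $G$-action, let $\Theta(\cB):=THH(\cB;g)$ be its topological Hochschild homology with coefficients in the automorphism $g$. By \cite[Thm.~2.14]{HSS}, the trace of an automorphism is a symmetric monoidal functor which is invariant under rotation of the circle. The loop $g\colon S^1\to BG$ is invariant under the $n$-fold covering group $\bbT$ of the rotation group. Hence $\Theta$ takes values in spectra with a $\bbT$-action. By the K\"unneth formula for the cyclic bar construction, it gives a symmetric monoidal functor from $k$-linear categories with $G$-action to $\bbT$-equivariant $THH(k)$-modules.

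Since $n$ is invertible in $k$, the endomorphism ring of the unit of the target is
$$\pi_0THH(k)^{h\bbT}=\pi_0THH(k)^{hS^1}=W\,,$$
and it maps to $\pi_0THH(k)=k$ by reduction; see \cite[\S6]{BMS}. For a perfect complex $V$ of representations, the element $\Theta(V\otimes-)\in W$ is multiplicative in $V$. It is additive on exact triangles, because $\Theta$ turns $G$-stable semi-orthogonal decompositions into direct sums. For a character $\lambda\colon G\to k^\times$, it is an $n$-th root of unity which reduces to $\lambda(g)$, for the appropriate orientation of the circle. Therefore
\begin{equation}\label{eq:Theta}
\Theta(V\otimes-)=c_g(V)\,.
\end{equation}

Let $\gamma$ be the automorphism of $\Theta(\cC)$ induced by the automorphism $g$ of $\cC$. We regard it in the homotopy category of $\bbT$-equivariant $THH(k)$-modules, where $\gamma^n=\mathrm{id}$. On the underlying spectrum, $\gamma$ is the rotation of the twisted cyclic bar construction by a full turn, which is homotopic to the identity. So $\gamma$ acts trivially on the underlying homotopy groups. The idempotent $e:=\frac1n\sum_{i=0}^{n-1}\gamma^i$ is then an equivalence, whence $e=\mathrm{id}$ and $\gamma=\gamma e=e=\mathrm{id}$. In particular, $\Theta(\sigma)=\mathrm{id}$. Symmetric monoidal functors preserve traces, so $\Theta$ takes the same value on the traces of $\sigma\circ F^{\otimes G}$ and $F^{\otimes G}$. By \eqref{eq:Theta}, this is the equality \eqref{eq:untwist}.

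If $\mathrm{char}(k)=0$, the same argument applies to the symmetric monoidal functor $\Theta(\cB):=HH(\cB;g)\in\cD(k)$, and no circle action is needed. This completes the proofs of Proposition~\ref{prop:necklace} and Theorem~\ref{thm:trace}. \qed

\end{document}
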